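\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nrpylatex}{\texttt{NRPyLaTeX}\xspace}
\newcommand{\CeP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sgn}{sgn}

\title{Validating \LaTeX\ tensor equations for general relativity:\\ complete algorithms and the cost of the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Front ends such as \nrpylatex read tensor equations from \LaTeX\ source and reject those that break the rules of Einstein notation. An equation can obey these rules and still be false, or fail to be covariant. We give algorithms that detect every such error in polynomial expressions, in all dimensions at once, and we determine the complexity of the task. For tensors of bounded rank with monoterm symmetries, identities can be decided in polynomial time. So can the covariance of expressions written out in partial derivatives. Adding \emph{any} multi-term symmetry to ordinary rank-3 tensors makes identity testing $\CeP$-complete. The Riemann tensor needs no other tensors: it is $\CeP$-complete to decide whether a single scalar product of Riemann tensors vanishes. Hence vanishing has no short, efficiently checkable certificates in general, unless the polynomial hierarchy collapses. Finally, we decide Riemann identities of degree $k$ in polynomial space and in time $6^{k/3}<1.82^k$ up to a polynomial factor, where the best published bound known to us is $9^k$. The exponential time hypothesis rules out time $2^{o(k)}$.
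\end{abstract}

\section{Introduction}

A tensor equation in a relativity paper usually exists twice, once in the \LaTeX\ source and once inside a computer algebra system (CAS). Sible and Etienne's \nrpylatex~\cite{NL} removes the copying step by translating the source into \texttt{SymPy} components. It also reports misplaced dummy indices and unbalanced free indices. A wrong sign or coefficient passes these checks, even when the result is no longer a tensor. The user can look for such an error by comparing components, an approach automated in the recent \texttt{fieldsmith} package~\cite{fieldsmith}. That comparison settles one dimension $n$ at a time, and direct expansion of a term with $d$ indices produces $n^d$ products.

Abstract-index packages avoid components. For \emph{monoterm} symmetries, such as $F_{ab}=-F_{ba}$, \texttt{xTensor} and \texttt{Cadabra} use the Butler--Portugal algorithm~\cite{MP}. It is fast in practice and was improved by Niehoff~\cite{Niehoff}, but its worst case is at least exponential. \texttt{Redberry}~\cite{Redberry} treats the same task as graph isomorphism.

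\emph{Multi-term} symmetries, such as the Bianchi identity $R_{abcd}+R_{acdb}+R_{adbc}=0$, have proved more difficult. \texttt{Invar}~\cite{Invar} relies on precomputed tables. Its documentation records that a single Riemann monomial can vanish only because of this identity, first in degree six~\cite{InvarDoc}. \texttt{Cadabra}'s \texttt{meld}~\cite{meld} and the 2026 package \texttt{Alakazam}~\cite{Alakazam} apply a Young projector to every factor, which gives $16^k$ terms for $k$ Riemann tensors. \texttt{SimTeEx}~\cite{SimTeEx} handles arbitrary symmetries by row reduction. The best worst-case bound we know is that of Li, Li and Li~\cite{LLL}, who compute a normal form of a Riemann monomial in $O(k\,9^k)$ operations.

Whether exponential cost is necessary appears to have been open. Fonseca~\cite{SimTeEx} suggests that the problem may be NP-hard. The closest hardness theorems concern tensors whose numerical entries are part of the input: zero testing of tensor networks~\cite{GLSW} and evaluation of highest weight vectors at a point~\cite{BDI}. They do not apply here, since our input contains only symbols and indices.

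This paper extends index checking to complete validation and classifies its cost. The algorithms rest on a positive semidefinite form that vanishes exactly on true identities. The lower bounds rest on a construction that turns any multi-term relation into a Boolean weight, from which a counting problem can be assembled inside one monomial.

Several ingredients are borrowed. Graphs and projectors are used in the packages above, and the polynomial-time case is an application of Luks's isomorphism algorithm~\cite{Luks}. Our parity tensors follow the idea of Cai, F\"urer and Immerman~\cite{CFI}. That parity constraints become hard once one suitable weight is added is familiar from counting complexity~\cite{CLX} and from magic states in quantum computing~\cite{BK}.

Section~\ref{sec:method} states the results and gives the algorithms and the main reduction. Section~\ref{sec:examples} works two examples by hand, and Sec.~\ref{sec:conclusions} discusses scope and open questions. The Appendix removes the auxiliary tensors used in the reduction.

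\section{Basic Features and Methodology}
\label{sec:method}

\subsection{Input Language and Main Results}

For a rank-$r$ tensor $Y$ and a permutation $\sigma\in\Sg_r$, put $(\sigma Y)_{a_1\dots a_r}=Y_{a_{\sigma(1)}\dots a_{\sigma(r)}}$. A \emph{type} is a rank $r$ together with a list of relations $\sum_\sigma c_\sigma\,\sigma Y=0$ with rational coefficients. We disregard types that force $Y=0$ in every dimension. A type is \emph{monoterm} if its relations are equivalent to
\[
\kappa Y=\chi(\kappa)Y\qquad(\kappa\in K)
\]
for a subgroup $K\le\Sg_r$ and a homomorphism $\chi:K\to\{\pm1\}$. Otherwise it is \emph{multi-term}. The \nrpylatex options \texttt{nosym}, \texttt{sym01} and \texttt{anti01} declare monoterm types. The Riemann type is multi-term.

Fix a finite set $\mathcal D$ of types. An \emph{expression} is a rational linear combination of correctly indexed monomials with the same free indices. It may use any number of tensor symbols with types in $\mathcal D$, and one metric. We write $L$ for its length and $k$ for the largest number of factors in a term. It is an \emph{identity} if it vanishes in every dimension for all values of the symbols that obey the declared relations. \emph{Validation} is the problem of deciding this. An identity is a polynomial statement, and all metrics are equivalent over $\mathbb C$. We may therefore use a Euclidean metric and ignore index height.

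A $\mathsf{GapP}$ function is a sum of exponentially many polynomial-time computable integers, and $\CeP$ is the class of problems that ask whether such a function is zero~\cite{FFK}. A complete problem is whether
\[
\gap(c)=\sum_{x\in\{0,1\}^N}(-1)^{c(x)}
\]
vanishes for a given Boolean circuit $c$. The class contains $\mathsf{coNP}$. It is not contained in the polynomial hierarchy $\mathsf{PH}$ unless $\mathsf{PH}$ collapses, because $\mathsf{PH}\subseteq\mathsf P^{\mathsf{PP}}\subseteq\mathsf{NP}^{\CeP}$~\cite{Toda,Toran}. The exponential time hypothesis (ETH) implies that satisfiability of 3-CNF formulas with $s$ clauses cannot be decided in time $2^{o(s)}$~\cite{IPZ}.

\begin{theorem}[Classification]\label{thm:main}
Let $\mathcal D$ be a finite set of types.
\begin{enumerate}
\item[(a)] If every type in $\mathcal D$ is monoterm, validation takes deterministic polynomial time.
\item[(b)] In all cases validation lies in $\CeP$ and takes time $2^{O(k)}L^{O(1)}$.
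\item[(c)] Suppose $\mathcal D$ contains a multi-term type, as well as the rank-3 types with no symmetry and with one antisymmetric pair. Then validation is $\CeP$-complete, even for a single scalar monomial. Under ETH it cannot be done in time $2^{o(k)}L^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Riemann polynomials]\label{thm:riemann}
Consider expressions whose only symbol is the Riemann tensor.
\begin{enumerate}
\item[(a)] One can validate an expression, and find all linear relations among its terms, in deterministic time $6^{k/3}L^{O(1)}$ and polynomial space.
\item[(b)] Deciding whether a single scalar monomial is an identity is $\CeP$-complete. Under ETH it cannot be done in time $2^{o(k)}L^{O(1)}$. Both lower bounds also hold for vanishing in any fixed, sufficiently large dimension.
\end{enumerate}
\end{theorem}

The last result admits derivatives. We assume that the Leibniz rule has been applied, so that derivatives act on single symbols.

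\begin{theorem}[Covariance]\label{thm:cov}
Fix finitely many monoterm types and a bound on the order of derivatives.
\begin{enumerate}
\item[(a)] Let the factors be $g_{ab}$, $g^{ab}$, tensor fields of these types, and partial derivatives of $g_{ab}$ and of the fields. In deterministic polynomial time one can decide whether an expression is an identity, and whether it is a tensor in every dimension.
\item[(b)] Allow also Christoffel symbols, curvature tensors, and their derivatives, as well as covariant derivatives and Lie derivatives along declared vector fields. Then both questions can be decided in time $2^{O(k)}L^{O(1)}$. Both are $\CeP$-hard, and under ETH neither can be decided in time $2^{o(k)}L^{O(1)}$.
\end{enumerate}
\end{theorem}

\subsection{The Gram Test}

The relations of a type generate a left ideal $I\subset\Q[\Sg_r]$. Take the permutations as an orthonormal basis. Orthogonal projection onto $I^\perp$ commutes with left multiplication, so it is right multiplication by an element $\pi=\sum_\sigma\varphi(\sigma)\sigma$. This element satisfies
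\begin{equation}\label{eq:pi}
\pi^2=\pi,\qquad \varphi(\sigma^{-1})=\varphi(\sigma),\qquad \rho\in I\iff\rho\pi=0 .
\end{equation}
The tensors of the given type are exactly those of the form $\pi Y^\circ$ with $Y^\circ$ unconstrained.

Contract each free index with its own new vector symbol, and absorb the metric factors. A monomial is then a graph. Its vertices are the factors, each with numbered slots, and its edges are the contracted pairs of slots. An \emph{isomorphism} $\psi:m\to m'$ is a name-preserving bijection of the factors, together with bijections of their slots, that carries edges to edges. At each factor $v$ it induces a permutation $\psi_v$ of the slot numbers. Define
\begin{equation}\label{eq:gram}
\langle m,m'\rangle=\sum_{\psi:m\to m'}\ \prod_v\varphi_v(\psi_v),
\end{equation}
where $\varphi_v$ belongs to the type of $v$. Monomials that contain different powers of $\delta^a_a=n$ are declared orthogonal.

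\begin{lemma}\label{lem:gram}
The form \eqref{eq:gram} is positive semidefinite. An expression $P=\sum_ic_im_i$ is an identity if and only if $\sum_{i,j}c_ic_j\langle m_i,m_j\rangle=0$.
\end{lemma}

\begin{proof}
Call an isomorphism \emph{strict} if every $\psi_v$ is the identity. We first recall a standard fact of invariant theory. For large $n$, monomials in unconstrained tensors that are not strictly isomorphic are linearly independent. To see this, give the indices of $m$ distinct values. The resulting product of components occurs in $m$ with positive coefficient. If it also occurs in $m'$, then the indices of $m'$ have received distinct values, since each value appears exactly twice. Matching the values gives a strict isomorphism.

Substitute $Y=\pi Y^\circ$ for every symbol and expand, obtaining $P^\circ$. By the preceding fact, $P$ is an identity exactly when $P^\circ$ is zero as a formal combination of strict isomorphism classes. Different powers of $n$ separate, because the coefficients must vanish for all large $n$.

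Counting strict isomorphisms defines a positive definite form $(\cdot,\cdot)$ on these formal combinations. Consider the term of $m^\circ$ with permutations $\sigma_v$ and the term of $m'^\circ$ with permutations $\tau_w$. A strict isomorphism between them is the same as an isomorphism $\psi:m\to m'$ with $\tau_{\psi(v)}=\psi_v\sigma_v$ for all $v$. Hence, by \eqref{eq:pi},
\[
(m^\circ,m'^\circ)=\sum_\psi\prod_v\sum_\sigma\varphi_v(\psi_v\sigma)\varphi_v(\sigma)=\sum_\psi\prod_v\varphi_v(\psi_v).
\]
So the quadratic form in the statement equals $(P^\circ,P^\circ)$.
\end{proof}

In particular, the null space of the matrix $\langle m_i,m_j\rangle$ is the space of all linear relations among the $m_i$. It remains to compute the entries.

\subsection{Running Times}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For a monoterm type, $\varphi=\chi/|K|$ on $K$ and $\varphi=0$ elsewhere. Only isomorphisms with all $\psi_v\in K_v$ contribute to \eqref{eq:gram}. If there is one, say $\psi_0$, they form a coset $\psi_0G$, where $G$ is the group of such automorphisms of $m$. The sign $\sgn\psi=\prod_v\chi_v(\psi_v)$ is multiplicative. Thus $\langle m,m'\rangle$ equals $\sgn(\psi_0)|G|/\prod_v|K_v|$ if all generators of $G$ have sign $+1$, and it is zero otherwise.

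To find $\psi_0$ and $G$, encode a monomial as a colored graph. Take one vertex for each factor, colored by its name, and one for each slot. Join each factor to its slots, and join contracted slots. For each factor $v$ and each $\kappa\in K_v$, add a vertex of a separate color adjacent to $v$. Join it to slot $\kappa(i)$ by a path of length two whose midpoint has color $i$, for every $i$. Isomorphisms of these graphs correspond bijectively to the isomorphisms with all $\psi_v\in K_v$.

The valence is bounded in terms of $\mathcal D$. For colored graphs of bounded valence, Luks's algorithm~\cite{Luks} finds an isomorphism, if there is one, and generators of the automorphism group in polynomial time. The order $|G|$ can then be computed in polynomial time~\cite{FHL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
After clearing denominators, the quadratic form of Lemma~\ref{lem:gram} is a sum of polynomial-time computable integers indexed by $(i,j,\psi)$. It is therefore a $\mathsf{GapP}$ function.

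Let $r$ bound the ranks. For connected $m$, choose the image of one factor, and then choose slot bijections factor by factor along a spanning tree. Each choice fixes the images of the neighboring factors. This lists all isomorphisms among at most $k(r!)^k$ candidates. If $m$ and $m'$ have $c\le k$ components each, then $\langle m,m'\rangle$ is the permanent of the $c\times c$ matrix of pairings between components. Ryser's formula~\cite{Ryser} evaluates it in time $2^cL^{O(1)}$ and polynomial space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riemann}(a)]
Regard free indices as labels on slots, and first let $m$ be connected. Fix a breadth-first spanning tree in which $v$ has $c_v$ children. Then $c_v\le3$, except that the root may have four. Choose the image of the root and process the vertices in order. The children of $v$ must go bijectively to those neighbors of the image of $v$ that have not yet been used. This leaves at most $c_v!$ choices. Since $c!\le6^{c/3}$ for $c\le3$ and $\sum_vc_v<k$, at most $24k\,6^{k/3}$ vertex bijections are examined.

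Fix a vertex bijection that preserves edge multiplicities and labels. The slot maps are forced on simple edges and on free indices, and loops are summed at their own vertex. What remains is one choice of bounded size for each bundle of parallel edges. A vertex has four slots, so it meets at most two bundles. The bundles therefore form disjoint paths and cycles. The sum over their choices is a product of entries and traces of products of matrices of bounded size, and takes polynomial time.

For disconnected monomials the permanent factors according to component size. A one-vertex component with a free index has at most one possible partner. The other one-vertex components are multiples of the scalar curvature. Their block has rank at most one, and the permanent of a $c\times c$ matrix $(a_ib_j)$ is $c!\prod_ia_ib_i$. At most $k/2$ components remain, and $2^{k/2}\le6^{k/3}$. Linear algebra on the Gram matrix finishes the computation.
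\end{proof}

\subsection{Covariance Checking}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
(a) Work at the origin and move all indices with $g(0)$. The arrays $\partial^jg$ for $j\ge1$ and $\partial^jY$ for $j\ge0$ can be prescribed independently. Their only constraints are the declared symmetries and symmetry in the derivative slots. These form finitely many monoterm types, so Theorem~\ref{thm:main}(a) decides identities.

For covariance we use the classical infinitesimal criterion~\cite{KMS}. A correctly indexed expression $F$ transforms as a tensor under affine coordinate changes. Every coordinate change is composed of affine ones and one that fixes the origin with identity Jacobian. The finite jets of the latter form a connected Lie group. Its Lie algebra consists of the jets of vector fields $\xi$ with $\xi(0)=0$ and $\partial\xi(0)=0$. So $F$ is a tensor exactly when $\delta_\xi F=0$ at the origin for all such $\xi$. Here $\delta_\xi$ is the derivation given by
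\[
\delta_\xi(\partial^jY)=\partial^j(\mathcal L_\xi Y),
\]
and likewise for the metric. Each factor contributes a bounded number of terms $\partial^i\xi\,\partial^{l}Y$ with $i\ge2$. Thus $\delta_\xi F$ has polynomial length. The new symbols $\partial^i\xi$ are independent and monoterm, so Theorem~\ref{thm:main}(a) applies again.

(b) Each additional factor expands into a bounded number of monomials of the kind in (a), each of bounded length. The expanded expression has length $2^{O(k)}L^{O(1)}$, and (a) gives the upper bound. Every algebraic curvature tensor is the curvature of some metric at a point, so the lower bounds for identities follow from Theorem~\ref{thm:riemann}(b), proved below. For a scalar Riemann monomial $m$ we have $\delta_\xi(m\,\partial_av_b)=m\,v_c\,\partial_a\partial_b\xi^c$. Hence $m\,\partial_av_b$ is a tensor exactly when $m$ is an identity, which gives the lower bounds for covariance.
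\end{proof}

\subsection{Hardness of Multi-Term Symmetries}
\label{sec:hard}

We first allow auxiliary monoterm tensors of our own choosing. In this subsection we call an expression a monomial if it is identically equal to a nonzero rational multiple of one.

\begin{proposition}\label{prop:red}
Let $T$ have a multi-term type. There are finitely many monoterm symbols, each with a group $K$ of order a power of two, and a dimension $n_0$, with the following property. From a Boolean circuit $c$ of size $s$ one can construct in polynomial time a scalar monomial $m_c$ with $O(s)$ factors such that:
\begin{enumerate}
\item[(i)] if $\gap(c)=0$, then $m_c$ is an identity;
\item[(ii)] if $\gap(c)\ne0$, then $m_c\ne0$ at one fixed list of values in dimension $n_0$, independent of $c$.
\end{enumerate}
For the Riemann type one can take $n_0=3$.
\end{proposition}

\begin{proof}
For a rank-3 symbol $B$ write $B(x,y)^a=B^a{}_{bc}x^by^c$. All equations between monomials below hold identically. Particular values are chosen only to establish (ii).

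\medskip\noindent\emph{Step 1: vector monomials $x$, $y$ and $x+y$.}
Let $T$ have rank $r$ and ideal $I$, and let $K$ consist of the permutations congruent to $\pm1$ modulo $I$. If two permutations are proportional modulo $I$, the ratio is a rational root of unity, so they lie in the same left coset of $K$. If coset representatives were independent modulo $I$, a dimension count would show that the two-term relations of $K$ generate $I$. Since $T$ is multi-term, there is instead a minimal dependent set $\sigma_0,\dots,\sigma_l$ with $l\ge2$.

Let $E$ be a symbol without symmetry, and put
\[
t_i^a=E^{ab_1\dots b_r}(\sigma_iT)_{b_1\dots b_r}.
\]
These monomials obey a relation $\sum_ic_it_i=0$ with all $c_i\neq0$. For the value $T=\pi(e_1\otimes\dots\otimes e_r)$, the tensors $\sigma_1T,\dots,\sigma_lT$ are independent by \eqref{eq:pi}. In dimension at least $\max(r,l)$ we can therefore choose $E$ so that $t_1,\dots,t_l$ are independent.

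If $l>2$, replace the list by $A'(t_i,t_l)$ for $i<l$, where $A'$ is a new symbol antisymmetric in its inputs. The relation loses its last term, and a suitable value of $A'$ preserves independence. Repeat until $l=2$. Then
\[
x=c_1t_1,\qquad y=c_2t_2,\qquad x+y=-c_0t_0
\]
are monomials, and $x,y$ are independent at the chosen values. For the Riemann tensor the Bianchi identity gives $l=2$ directly. In that case $R_{abcd}$ and $R_{acdb}$ are already independent in dimension three, for example when $R_{1212}\ne0$.

\medskip\noindent\emph{Step 2: a factor of two that affects only the symmetric part.}
Let $S$ be symmetric and $A$ antisymmetric in their inputs. Put
\[
p=A\big(S(x,x),S(x,y)\big),\qquad q=A\big(S(x,x),S(y,y)\big).
\]
Then $q+p$ and $q+2p$ are also monomials, because
\[
q+p=A\big(S(x,x),S(y,x+y)\big),\qquad q+2p=A\big(S(x,x),S(x+y,x+y)\big).
\]
Hence $G_j=p\otimes(q+jp)$ is a monomial for $j=0,1,2$. Let superscripts $+$ and $-$ denote the symmetric and antisymmetric parts of a rank-2 tensor. Then
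\[
G_j^+=G_0^++j\,p\otimes p,\qquad G_j^-=G_0^- .
\]

Introduce rank-6 symbols $C^{ab}{}_{cd\,ef}$ and $D^{ab}{}_{cd\,ef}$, viewed as bilinear maps on rank-2 tensors. Both are invariant under the permutation $(ab)(cd)$. Under $(ab)(ef)$, the symbol $C$ changes sign and $D$ is invariant. In addition, $D$ changes sign when its two input pairs are exchanged. The groups have orders $4$ and $8$. These symmetries say precisely that
\begin{align*}
C(G,G')^+&=C_+(G^+,G'^-), & C(G,G')^-&=C_-(G^-,G'^+),\\
D(H,H')^+&=D_+(H^+,H'^+), & D(H,H')^-&=D_-(H^-,H'^-),
\end{align*}
where $C_\pm$ are arbitrary bilinear maps and $D_\pm$ are arbitrary alternating ones. For $H_{ij}=C(G_i,G_j)$ it follows that
\[
H_{ij}^+=\alpha+i\alpha',\qquad H_{ij}^-=\beta+j\beta',
\]
with $\alpha,\alpha',\beta,\beta'$ independent of $i$ and $j$. Define the monomials $w=D(H_{00},H_{11})$ and $u=D(H_{00},H_{21})$. Then $w^+=D_+(\alpha,\alpha')$ and $w^-=D_-(\beta,\beta')$, and
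\begin{equation}\label{eq:magic}
u^+=2w^+,\qquad u^-=w^- .
\end{equation}

In dimension at least three we can make $w^+$ and $w^-$ nonzero. Choose $S$ so that $S(x,x)$, $S(x,y)$, $S(y,y)$ are independent, and $A$ so that $p,q$ are independent. Then $G_0^+$ and $p\otimes p$ are independent, and $G_0^-\ne0$. Choose $C_\pm$ so that $\alpha,\alpha'$ are independent and $\beta,\beta'$ are independent. Finally choose $D_\pm$ nonzero on these pairs.

\medskip\noindent\emph{Step 3: four indices carry one bit.}
Let $V=\R^n$ and $M=\mathrm{Sym}^2V\otimes\Lambda^2V$. Define an isometric embedding $\iota:\R^2\otimes M\to V^{\otimes4}$ by
\[
\iota(\ket0\otimes s\otimes a)=s\otimes a,\qquad \iota(\ket1\otimes s\otimes a)=a\otimes s .
\]
The slot permutations $\mathsf Z=(12)$ and $\mathsf X=(13)(24)$ generate a group $\mathcal G$ of order eight. The image of $\iota$ is the $(-1)$-eigenspace of its central element $(12)(34)$. On this image $\mathcal G$ acts only on the factor $\R^2$, where $\mathsf Z=\mathrm{diag}(1,-1)$ and $\mathsf X$ exchanges $\ket0$ and $\ket1$.

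Consider the following six tensors $f\in(\R^2)^{\otimes d}$, with $d=1$ or $3$:
\[
\ket0,\quad\ket1,\quad\ket0\pm\ket1,\quad \mathrm{EQ}=\ket{000}+\ket{111},\quad \mathrm{XOR}=\sum_{i\oplus j\oplus l=0}\ket{ijl}.
\]
For each of them let $K_f=\{\kappa\in\mathcal G^d:\kappa f=\pm f\}$, and let $\chi_f(\kappa)$ be that sign. Up to scale, $f$ is the only tensor in $(\R^2)^{\otimes d}$ that transforms by $\chi_f$. For $d=1$ this follows from the action of $\mathsf Z$ or $\mathsf X$. For EQ use $\mathsf{ZZ1}$, $\mathsf{1ZZ}$, $\mathsf{XXX}$, and for XOR use $\mathsf{XX1}$, $\mathsf{1XX}$, $\mathsf{ZZZ}$.

Declare a symbol $N_f$ of rank $4d$ and monoterm type $(K_f,\chi_f)$. The center of each copy of $\mathcal G$ lies in $K_f$, and its generator has sign $-1$. The values of $N_f$ are therefore exactly the tensors
\begin{equation}\label{eq:node}
N_f=\iota^{\otimes d}(f\otimes\nu_f),\qquad \nu_f\in M^{\otimes d}\ \text{arbitrary}.
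\end{equation}
Put $\mu=w^+\otimes w^-$. By \eqref{eq:magic}, the orthogonal projections of the monomials $u\otimes w$ and $w\otimes u$ onto the image of $\iota$ are
\begin{equation}\label{eq:leaf}
\iota\big((2\ket0+\ket1)\otimes\mu\big)\qquad\text{and}\qquad\iota\big((\ket0+2\ket1)\otimes\mu\big).
\end{equation}

Take any closed network built from the six tensors $f$ and the two weights $2\ket0+\ket1$ and $\ket0+2\ket1$, in which no edge joins two weights. Replace each $f$ by $N_f$, each weight by the corresponding monomial, and each edge by four contracted indices. The result is a scalar monomial. Every edge meets some $N_f$, so only the projections \eqref{eq:leaf} contribute. By \eqref{eq:node}, for all values of the symbols,
\begin{equation}\label{eq:factor}
\text{monomial}=(\text{value of the Boolean network})\times(\text{a contraction of the $\nu_f$ and $\mu$}).
\end{equation}
For $\nu_f=\mu^{\otimes d}$ the second factor is a power of $\|\mu\|^2$. It is nonzero at the values chosen in Step~2.

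\medskip\noindent\emph{Step 4: encoding the circuit.}
Letters now denote bits. Represent a variable with $d$ occurrences by a chain of $d$ copies of EQ, closed at both ends by $\ket0+\ket1$. The networks of Step~3 then compute any sum, over Boolean variables, of a product of factors
\[
[x\oplus y\oplus z=0],\quad[x=0],\quad[x=1],\quad(-1)^x,\quad2^x,\quad2^{1-x}.
\]
Brackets denote indicator functions. Extra variables supply parities and negations. Now
\[
2^x\,2^y\,2^{1-(x\oplus y)}=2\cdot4^{xy},\qquad
\sum_{z}(-1)^z\,4^{zx}\,4^{zy}\,4^{z(x\oplus y)}=-15\,[x\vee y].
\]
So a clause with two literals is available up to a nonzero constant. An AND gate is three such clauses:
\[
z=xy\iff(x\vee\neg z)\wedge(y\vee\neg z)\wedge\big(\neg(x\oplus z)\vee\neg(y\oplus z)\big).
\]
Write $c$ with AND and NOT gates, impose every gate, and attach the factor $(-1)^z$ to the output $z$. The network has size $O(s)$, and its value is a nonzero multiple of $\gap(c)$. Equation~\eqref{eq:factor} gives (i) and (ii).
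\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(c) and~\ref{thm:riemann}(b)]
Lemma~\ref{lem:three} in the Appendix replaces the auxiliary symbols by rank-3 symbols of the two permitted types. In the Riemann case, Lemma~\ref{lem:pure} replaces these in turn by Riemann tensors. Both replacements preserve (i), preserve (ii) in a larger fixed dimension, and multiply the number of factors by at most a constant. A nonzero value remains nonzero in higher dimensions after padding with zeros. This proves $\CeP$-hardness, and Theorem~\ref{thm:main}(b) gives membership.

Given a 3-CNF formula $\Phi$ with $s$ clauses, let $c(x,y)=y\wedge\neg\Phi(x)$. Then $\gap(c)$ is twice the number of satisfying assignments. So $m_c$ has $k=O(s)$ factors and vanishes exactly when $\Phi$ is unsatisfiable. This proves the ETH bounds.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Identity Example: A Coefficient Fixed by the Bianchi Identity}

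The input
\begin{verbatim}
R_{abcd} R^{acbd} = \lambda R_{abcd} R^{abcd}
\end{verbatim}
is correctly indexed for every number $\lambda$. Let $m_1=R_{abcd}R^{abcd}$ and $m_2=R_{abcd}R^{acbd}$. For the Riemann type, $\Q[\Sg_4]/I$ is the two-dimensional irreducible representation. Normalize its invariant inner product so that the class $t$ of the identity permutation is a unit vector. Then $\varphi(\sigma)=(t,\sigma t)/12$.

The Bianchi identity says that three unit vectors sum to zero, so their mutual inner products are $-\frac12$. Since $R_{acbd}=-R_{acdb}$, the vector $t'$ representing $R_{acbd}$ satisfies $(t,t')=\frac12$. Each Gram entry is a sum over $2\cdot24$ isomorphisms. Schur orthogonality, $\sum_\sigma(a,\sigma b)(a',\sigma b')=12\,(a,a')(b,b')$, gives
\[
\big(\langle m_i,m_j\rangle\big)=\frac16\begin{pmatrix}1&1/2\\1/2&1/4\end{pmatrix},\qquad
\langle m_2-\lambda m_1,\,m_2-\lambda m_1\rangle=\frac16\Big(\lambda-\frac12\Big)^2 .
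\]
The test accepts exactly $\lambda=\frac12$, the familiar value.

\subsection{Covariance Example: A Sign Error in the Riemann Tensor}

Consider
\[
F^a{}_{bcd}=\partial_c\Gamma^a_{bd}-\partial_d\Gamma^a_{bc}+\lambda\big(\Gamma^a_{ce}\Gamma^e_{bd}-\Gamma^a_{de}\Gamma^e_{bc}\big).
\]
The value $\lambda=1$ gives the Riemann tensor, while the sign error $\lambda=-1$ breaks no rule of Einstein notation. Write $\xi^a_{bc}=\partial_b\partial_c\xi^a$. At the origin $\delta_\xi\Gamma^a_{bc}=\xi^a_{bc}$, and the variation of the Riemann tensor is zero. Hence
\[
\delta_\xi F^a{}_{bcd}=(\lambda-1)\big(\xi^a_{ce}\Gamma^e_{bd}+\Gamma^a_{ce}\xi^e_{bd}-\xi^a_{de}\Gamma^e_{bc}-\Gamma^a_{de}\xi^e_{bc}\big).
\]
At a point, $\Gamma^a_{bc}$ and $\xi^a_{bc}$ are independent arrays symmetric in $b,c$. The four monomials attach the free indices to these symbols in four different ways, so they are pairwise orthogonal. Each has positive norm, because the symmetries involve no signs. The test therefore reports that $F$ is not a tensor whenever $\lambda\ne1$.

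\section{Conclusions \& Future Work}
\label{sec:conclusions}

A \LaTeX\ front end can check truth and covariance, as well as index placement, for polynomial tensor expressions. For the symmetric and antisymmetric tensors that \nrpylatex declares, and their partial derivatives of bounded order, both checks take polynomial time. Any multi-term symmetry changes the complexity to $\CeP$-complete. For the Riemann tensor this already happens for one scalar monomial. Unless $\mathsf{PH}$ collapses, no randomized polynomial-time algorithm decides its vanishing, and no system of efficiently checkable rewriting rules proves every vanishing in polynomially many steps. These are worst-case statements, and the hard monomials are large and highly symmetric.

The algorithms have not been implemented, and we make no claim about their speed in practice. They assume one metric, bounded rank and expanded input. They decide identities and find linear relations, but do not produce the normal form of~\cite{LLL}. They also concern all dimensions together, so they exclude the Levi-Civita symbol and reject equations that hold only in special dimensions.

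Proposition~\ref{prop:red} gives hardness in dimensions three and four when auxiliary tensors are allowed. Our proof for the Riemann tensor alone needs a larger dimension. It would also be useful to find the smallest base that can replace $6^{1/3}$, and to extend the polynomial-time checks to several metrics, as used in reference-metric formulations of numerical relativity.

\appendix
\section{Appendix (Removing the Auxiliary Tensors)}

Suppose an auxiliary symbol is replaced by a monomial that has the same symmetry identically. Then property (i) of Proposition~\ref{prop:red} is preserved. Property (ii) is preserved if the replacements can take the required values, padded with zeros, in some larger dimension.

\subsection{Reduction to Rank Three}

\begin{lemma}\label{lem:three}
Let $(K,\chi)$ be a monoterm type of rank $r\ge1$, with $|K|$ a power of two. There is a monomial $\hat Y$ in rank-3 symbols, each without symmetry or with one antisymmetric pair, that has this symmetry identically. Every tensor $Y$ of this type, padded with zeros, is a value of $\hat Y$ in a larger dimension.
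\end{lemma}

\begin{proof}
Every symbol introduced below is new, so its value can be chosen independently. A vector is available as a trace $v^a=B^{ab}{}_b$, and an arbitrary antisymmetric matrix as $\Omega^{fg}=v^aA_a{}^{fg}$. A rank-3 tensor with one symmetric pair is available as
\[
\hat S_a{}^{bc}=A_a{}^{de}\,\Omega^{fg}B^b{}_{df}B^c{}_{eg}.
\]
This is symmetric in $b,c$. To attain a given $S$, let $d,e$ range over $V\otimes\R^2$, and take $\Omega=\epsilon$, $B^b{}_{(b',i)f}=\delta^b_{b'}\delta_{if}$ and $A_a{}^{(b,i)(c,j)}=\frac12S_a{}^{bc}\epsilon_{ij}$. Symmetric matrices are then available as $v^a\hat S_a{}^{fg}$.

We use induction on $|K|$, for all ranks at once. If $K$ is trivial, take $\hat Y_{a_1\dots a_r}=\tr(B^{(1)}_{a_1}\cdots B^{(r)}_{a_r})$, where $B^{(i)}_a$ is the matrix formed by the last two slots. Diagonal matrices give any sum of product tensors.

Otherwise choose a subgroup $K'$ of index two on which $\chi$ is trivial. If $\chi\ne1$, take its kernel. If $\chi=1$, any subgroup of index two will do, and every nontrivial 2-group has one. Fix $\gamma\in K\setminus K'$. By induction we may use an arbitrary tensor $F$ of rank $r+1$ that is invariant under $K'$ acting on its first $r$ slots. Put
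\[
\hat Y_{a_1\dots a_r}=\Omega^{ef}\Big(\prod_{i=1}^rS_{a_i}{}^{b_ic_i}\Big)F_{b_1\dots b_re}\,(\gamma F)_{c_1\dots c_rf},
\]
where $S$ is symmetric in its upper pair and $\Omega^{fe}=\chi(\gamma)\Omega^{ef}$. Since $K'$ is normal, it fixes both $F$ and $\gamma F$. Since $\gamma^2\in K'$, the element $\gamma$ exchanges them, and so multiplies $\hat Y$ by $\chi(\gamma)$. Thus $\hat Y$ has the required symmetry.

To attain $Y$ on $V$, adjoin orthonormal vectors $o,e_0,e_1$. Let $S_a{}^{bc}=\delta_a^bo^c+o^b\delta_a^c$ for $a$ in $V$, and zero for other $a$. Take
\[
F=o^{\otimes r}\otimes e_0+\tfrac12Y\otimes e_1,\qquad \Omega=e_1\otimes e_0+\chi(\gamma)\,e_0\otimes e_1 .
\]
Then $\hat Y=\frac12Y+\frac12\chi(\gamma)\,\gamma Y=Y$.
\end{proof}

\subsection{Reduction to the Riemann Tensor}

Steps 2--4 of Sec.~\ref{sec:hard} use $T$ only through the three monomials $x$, $y$ and $x+y$. By Lemma~\ref{lem:three}, all other symbols can be taken to have rank three, with no symmetry or with the last pair antisymmetric.

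\begin{lemma}\label{lem:pure}
These rank-3 symbols and the monomials $x$, $y$, $x+y$ can be replaced by monomials in the Riemann tensor alone, preserving (i) and preserving (ii) in a larger fixed dimension.
\end{lemma}

\begin{proof}
\emph{The replacements.} Each old index becomes an antisymmetric pair $I=[ab]$. Let $\mathbf R_I$ be the antisymmetric matrix $(R_{abcd})_{c,d}$, and let $\rho$ be the Ricci matrix. For positive integers $i,j,l$ put
\[
\Delta^{ijl}_{IJK}=\tr\big(\mathbf R_I\,\rho^i\,\mathbf R_J\,\rho^j\,\mathbf R_K\,\rho^l\big).
\]
Transposition shows that $\Delta^{iji}$ is antisymmetric in $J,K$. Replace a symbol without symmetry by some $\Delta^{ijl}$ with distinct exponents. Replace one with an antisymmetric pair by some $\Delta^{iji}$ with $i\ne j$. Use disjoint sets of exponents for different symbols.

With $M_I=\rho\,\mathbf R_I\,\rho^2$, put
\[
P_{IJ}=R_{abcd}M_I^{ab}M_J^{cd},\qquad P'_{IJ}=R_{acdb}M_I^{ab}M_J^{cd},\qquad P''_{IJ}=R_{adbc}M_I^{ab}M_J^{cd}.
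\]
The Bianchi identity gives $P+P'+P''=0$. Take one more symbol $B$ without symmetry, replaced as above, and let $x^K=B^{KIJ}P_{IJ}$ and $y^K=B^{KIJ}P'_{IJ}$. Then $x+y$ is a monomial as well. All required relations hold identically, so (i) is preserved.

\medskip\noindent\emph{A family of curvature tensors.} Let $V_0$ be the space carrying the values required in (ii), and let $W$ be another Euclidean space. Suppose we are given a linear map $v\mapsto X_v$ from $V_0$ to antisymmetric matrices on $W$, a traceless symmetric matrix $h$ on $W$, and a curvature tensor $Q$ on $W$. Work on the orthogonal sum $U\oplus W\oplus\R e$, where $U=V_0\oplus\R o$ and $o,e$ are unit vectors. Identify $v\in V_0$ with the pair $(o\otimes v-v\otimes o)/\sqrt2$. Define
\[
R=R^{(1)}+R^{(2)}+\varepsilon Q
\]
as follows.

For $F\in\Lambda^2U\otimes\Lambda^2W$, let $R^{(1)}$ be $F_{abcd}+F_{cdab}$ minus its totally antisymmetric part. This is a curvature tensor, equal to $\frac23F$ on $U\times U\times W\times W$. Each nonzero component has two arguments in $U$ and two in $W$, and is antisymmetric in each of these pairs. Hence its Ricci tensor vanishes. Choose $F$ so that the matrix $\mathbf R^{(1)}_I$ on $W$ is $X_v$ for $I=v\in V_0$, and is zero for $I\perp V_0$.

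Next let
\[
R^{(2)}_{abcd}=h_{ac}e_be_d+h_{bd}e_ae_c-h_{ad}e_be_c-h_{bc}e_ae_d .
\]
This curvature tensor has Ricci tensor $h$, and it vanishes when $c$ and $d$ both lie in $W$.

Thus $\rho=h+O(\varepsilon)$, and $\rho$ is supported on $W$. In $\Delta$ and $M$, both matrix slots of each $\mathbf R_I$ are contracted with $\rho$, so they lie in $W$. There $\mathbf R_I$ equals $X_I+O(\varepsilon)$, with $X_I=0$ for $I\perp V_0$. The displayed factor $R$ in $P$, $P'$ and $P''$ has all four slots in $W$, where it equals $\varepsilon Q$.

If the full monomial contains $N$ factors of this last kind, its value is $\varepsilon^N(m_0+O(\varepsilon))$. Here $m_0$ is the old monomial on $V_0$, with $\Delta$, $P$, $P'$ and $P''$ evaluated from $X$, $h$ and $Q$. It remains to choose these data so that $m_0$ takes the value required in (ii). A transcendental $\varepsilon$, over the field generated by the finitely many chosen entries, then gives a nonzero value for every circuit with $\gap(c)\neq0$.

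\medskip\noindent\emph{Choosing the data.} Let $W$ be an orthogonal sum of blocks, with $X$ and $h$ block diagonal. Write $E_{ab}=e_a\otimes e_b-e_b\otimes e_a$ for an orthonormal basis of a block.

The first block is $\R^4$, with $h=\mathrm{diag}(1,1,1,-1)$. For two orthonormal vectors $v,v'\in V_0$ put $X_v=E_{12}$ and $X_{v'}=E_{34}$, and let $X$ vanish on their orthogonal complement. Let $Q$ be supported on this block, with $Q_{1212}=Q_{3434}=1$ as its only independent nonzero components. Then $M_v=E_{12}$ and $M_{v'}=e_3\otimes e_4+e_4\otimes e_3$, so
\[
P(v,v)=4,\qquad P(v',v')=0,\qquad P'(v',v')=2 .
\]
Thus $P$ and $P'$ are independent, and a suitable value of $B$ sends them to the required vectors $x$ and $y$. This block contributes nothing to any $\Delta$, since the edges $12$ and $34$ support no closed walk of length three.

The remaining blocks supply the rank-3 values. On a block $\R^3$ take $h=\mathrm{diag}(\theta_1,\theta_2,\theta_3)$ and
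\[
X_v=\alpha(v)E_{31}+\beta(v)E_{12}+\gamma(v)E_{23},
\]
where $\alpha,\beta,\gamma$ are linear forms on $V_0$. Each closed walk of length three visits all three basis vectors. The coefficient of $\theta_1^i\theta_2^j\theta_3^l$ in $\Delta^{ijl}$ is therefore
\[
\alpha\otimes\beta\otimes\gamma\quad\text{for distinct $i,j,l$},\qquad
\alpha\otimes(\beta\otimes\gamma-\gamma\otimes\beta)\quad\text{for $l=i\ne j$}.
\]
The same coefficient is zero in the replacement of every other symbol.

By interpolation, this coefficient is a fixed linear combination of values at finitely many points $\theta$, the same combination for all the replacements. Linear combinations can be realized, because the $\Delta$'s add over blocks and are linear in $\alpha$. The displayed tensors span the two rank-3 types. Finitely many blocks therefore give all the required values simultaneously. One last one-dimensional block with $X=0$ makes $h$ traceless. None of these choices depends on the circuit, so the total dimension is a constant.
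\end{proof}

\end{document}
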